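\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Cov{{\rm Cov}}
\def\Tr{{\rm Tr}}
\def\ep{\varepsilon}
\def\be{\begin{equation}}
\def\en{\end{equation}}

\begin{document}

\title[Smoothed convolutions in high dimensions]
{Local and entropic limit theorems \\
for smoothed convolutions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local and entropic limit theorems for smoothed sums of independent
random vectors in arbitrary dimension, with no regularity assumptions on the
summands. The size of the noise and the rate of convergence are both optimal
up to absolute constants.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

\noindent
Let $X_1,X_2,\dots$ be independent copies of a random vector in $\R^d$ with
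mean zero and identity covariance matrix $I_d$, and put $S_n = X_1+\dots+X_n$.
No regularity is assumed, so $S_n$ may well be discrete. Once an independent
noise $X$ with a density has been added, the normalized sums
$$
Z_n = \frac{1}{\sqrt n}\,(X + S_n)
$$
have densities $p_n$, which can be compared with the density $\varphi$ of a
standard normal random vector $Z$ in $\R^d$. We do so by means of the relative
entropy. By Pinsker's inequality, it controls the $L^1$-distance, and hence
the normal approximation on all Borel sets:
\be\label{pinsker}
\frac12\,\|p_n-\varphi\|_1^2 \, \leq \,
D(Z_n||Z) \, = \, \int_{\R^d} p_n \log\frac{p_n}{\varphi}\,dx.
\en

Bobkov and Marsiglietti [B-M1], [B-M2] showed that one fixed noise can force
both the densities and the entropies to converge. For steps uniformly
distributed on $\{-1,1\}^d$ and a regular noise, this happens exactly when the
characteristic function of $X$ vanishes on $\pi\Z^d\setminus\{0\}$. For general
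steps it is enough that this function be supported on a small ball. Their
motivation came from entropy estimates in high dimensions, but their theorems
concern a fixed $d$ and do not say how much noise is needed as $d$ grows, or
how large $n$ has to be. We answer both questions.

Two parameters are involved. Let $R>0$ be any number such that
\be\label{R}
\E\,\langle X_1,\theta\rangle^2\, 1_{\{|X_1|>R\}} \, \leq \, \frac18
\qquad {\rm for\ all}\ \ \theta \in \R^d,\ |\theta|=1.
\en
Such numbers always exist, and one may think of $R$ as the length of one step.
Also, put
$$
L_n \, = \, \E\,|X_1|^2 \min\Big\{1,\frac{|X_1|^2}{n}\Big\}.
$$
Then $L_n\to 0$, and $L_n \leq n^{-(s-2)/2}\,\E\,|X_1|^s$ for $2\leq s\leq 4$.
Throughout, $C$ and $c$ denote positive absolute constants, which may change
from line to line. They never depend on the dimension.

\vskip5mm
{\bf Theorem 1.1.} {\sl There exists a symmetric noise $X$ with
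$\Cov(X)\leq CR^2 I_d$, whose distribution does not depend on $n$, such that
for all $n\geq 1$
\be\label{main1}
D(Z_n||Z) \, \leq \, C\,\Big(L_n + \frac{dR^2}{n}\Big).
\en
}

If the fourth moment is finite, one may take $R^2 = 8\beta$, where
$$
\beta \, = \, \sup_{|\theta|=1}\, \E\,|X_1|^2 \langle X_1,\theta\rangle^2 .
$$
Since $\E\,|X_1|^4\leq d\beta$, Theorem 1.1 then gives
\be\label{beta}
\Cov(X)\leq C\beta I_d, \qquad D(Z_n||Z)\leq \frac{Cd\beta}{n}, \qquad
\|p_n-\varphi\|_1 \leq C\sqrt{\frac{d\beta}{n}}.
\en
Typically $\beta$ is of order $d$. Indeed, $\beta \leq Kd$ whenever
$|X_1|^2\leq Kd$, or $\E\,\langle X_1,\theta\rangle^4\leq K$ for all unit
vectors $\theta$. For bounded $K$, the local limit theorem therefore holds as
soon as $d=o(\sqrt n)$. The covariance of the noise is then at most that of
$O(d)$ summands, while $d$ summands are needed merely to span the space.

The noise in Theorem 1.1 is adapted to the distribution of $X_1$. A Gaussian
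noise is not, and it never removes a lattice structure completely. The next
theorem shows that what remains is exponentially small. Put
$$
D_n(\sigma) \, = \, D\big(S_n+\sigma Z\ ||\ \sqrt{n+\sigma^2}\,Z\big).
$$

\vskip3mm
{\bf Theorem 1.2.} {\sl For all $n \geq 1$ and $\sigma>0$,
\be\label{main2}
D_n(\sigma) \, \leq \,
C\,\Big(L_n + \frac{dR^2}{\sigma^2}\, e^{-c\sigma^2/R^2}\Big).
\en
}

Thus, the rate in \eqref{beta} is reached with $\sigma^2$ of order
$\beta\log n$. If $d\to\infty$ and $d\beta = o(n)$, the relative entropy tends
to zero already for $\sigma^2 = C\beta\log d$.

For bounded summands, the distributions need not be identical, and the
relative entropy may be replaced with the stronger Fisher information distance
$$
I(Z_n||Z) \, = \,
\int_{\R^d} \Big|\nabla\log\frac{p_n}{\varphi}\Big|^2\, p_n\,dx
\, \geq \, 2\,D(Z_n||Z).
$$
This covers, in particular, Bernoulli sums $\pm v_1\pm\dots\pm v_n$ with
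vector coefficients.

\vskip5mm
{\bf Theorem 1.3.} {\sl Let $X_1,\dots,X_n$ be independent mean zero random
vectors in $\R^d$ with $|X_k|\leq R$ and $\Cov(S_n)=nI_d$, and let
$n\geq 100\,dR^2$. There exists a symmetric noise $X$ with
$\Cov(X)\leq CR^2I_d$ such that
$$
I(Z_n||Z) \, \leq \, \frac{CdR^2}{n}.
$$
Moreover, $\eqref{main2}$ holds with $dR^2/n$ in place of $L_n$.
}

\vskip5mm
Particular distributions may allow a smaller noise or a faster rate, but as
general bounds these results are sharp. If the coordinates of $X_1$ are
independent normalized Poisson variables, then the variance $R^2$ of the noise,
the rate $dR^2/n$ and the exponential term in \eqref{main2} are all attained,
up to the values of $C$ and $c$ (Proposition 8.1). In this sense, an arbitrary
distribution on $\R^d$ behaves no worse than a product of $d$ lattice
distributions with span $R$.

Let us compare these statements with earlier work. Rates in the entropic
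central limit theorem of Barron [Ba] are known in a fixed dimension [B-C-G],
and in high dimensions under hypotheses such as a Poincar\'e inequality or
log-concavity ([C-F-P], [E-M-Z], [Ma]). These hypotheses exclude discrete
summands. For general summands, sharp high-dimensional bounds concern weaker
distances. On convex sets, following Bentkus [Be] and Fang and Koike [F-K],
a Berry--Esseen inequality with an absolute constant was recently obtained by
Ling [Li] and Zhilova [Zhi]. For the quadratic transport distance, Bonis [Bo],
improving on [Zha] and [E-M-Z], proved a bound which implies
\be\label{W2}
W_2^2(S_n/\sqrt n,Z) \, \leq \, \frac{Cd\beta}{n}.
\en
By the convexity of relative entropy, \eqref{W2} yields
$D_n(\sigma)\leq Cd\beta/\sigma^2$, which is the best earlier bound of this
generality known to us. It is small only for $\sigma^2\gg d\beta$, and it gives
the rate $d\beta/n$ only when the noise is as large as the sum itself.
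In the other direction, \eqref{beta} implies \eqref{W2} by Talagrand's
transport-entropy inequality, as in [B-M2], Remark 4.4. Finally, the level
$\sigma \sim R\sqrt{\log d}$ is familiar from the theory of lattices. Micciancio
and Regev [M-R] showed that it makes $\sigma Z$ nearly uniform modulo any
lattice with $d$ linearly independent vectors of length at most $R$.
Theorem 1.2 needs no lattice and holds for every finite $n$.

The main step of the proof is to bound the Fisher information matrix of $Z_n$
by an absolute constant. Fourier analysis is not used. Instead, the noise is
built so that every derivative of its density is an average of finite
differences along the steps of the random walk, and summation by parts then
gains the factor $1/\sqrt n$.

Summation by parts is carried out in Section 2. The noise is constructed in
Section 3, and the Gaussian case is treated in Section 4. In Section 5 we pass
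to unbounded summands. Section 6 turns regularity into a rate of convergence,
and Theorems 1.1--1.3 are proved in Section 7. Lower bounds are given in
Section 8.

\vskip5mm
\section{{\bf Fisher information and finite differences}}

\noindent
We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean
(Hilbert--Schmidt) norm and inner product of vectors, matrices and tensors.
A test function is a smooth function which is bounded together with each of
its derivatives. The vectors $Z, Z'$ are standard normal and independent of
everything else.

Given a random vector $W$ in $\R^d$, denote by $J(W)$ the best constant in
the inequality
\be\label{J}
|\E\,\nabla h(W)|^2 \, \leq \, J(W)\ \E\,h(W)^2
\en
for test functions $h$. For a smooth positive density, this is the operator
norm of the Fisher information matrix. The following properties are immediate
from \eqref{J}, Cauchy's inequality and Gaussian integration by parts.

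\vskip2mm
$a)$ $J(W+W')\leq J(W)$ if $W'$ is independent of $W$, and
$J(\sigma Z)\leq\sigma^{-2}$.

$b)$ If the conditional distribution of $W$ given $\omega$ satisfies
$J\leq\kappa(\omega)$, then $J(W)\leq\E\,\kappa(\omega)$.

$c)$ $J(AW)\leq \|A^{-1}\|_{\rm op}^2\, J(W)$ for every invertible matrix $A$.

$d)$ A bound $J(W)\leq\kappa$ is preserved under weak limits.

\vskip2mm
A Gaussian summand allows one to replace a shift with a weight. Namely, for
$\ell_y(z)=\exp\{\langle y,z\rangle-|y|^2/2\}$ we have
\be\label{shift}
\E\,h(Z+y)=\E\,\ell_y(Z)\,h(Z), \qquad \E\,\ell_y(Z)=1, \qquad
\E\,\ell_y(Z)^2=e^{|y|^2}.
\en

In Sections 2--4, the vectors $X_1,\dots,X_n$ are independent, not necessarily
centered or identically distributed, and
\be\label{standing}
|X_k|\leq R, \qquad \Cov(S_n)=nI_d.
\en
Let $(X_k')$ be an independent copy of $(X_k)$. The letter $V$ always denotes
a random vector whose distribution is the average of the distributions of
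$X_k'-X_k$, $1 \leq k \leq n$. Under \eqref{standing},
\be\label{V}
|V|\leq 2R, \qquad \E\,V\otimes V=2I_d .
\en

\vskip3mm
{\bf Lemma 2.1.} {\sl Let $g$ be a square integrable random variable, and let
$\zeta,Y$ be random vectors in $\R^d$ with $|\zeta|\leq 2R$. Assume that $Y$ is
independent of $V$, and that $(g,\zeta,V,Y)$ is independent of
$(Z,X_1,\dots,X_n)$. Put $W=Y+4RZ+S_n$. Then, for every test function $h$,
$$
\Big|\,\E\,g\,\big(h(W+\zeta+V)-h(W+\zeta)\big)\Big|^2 \, \leq \,
\frac{4e}{n}\ \E\,g^2\ \E\,h(W)^2.
$$
}

Note that $g$ and $\zeta$ may depend on $V$ and $Y$ in an arbitrary way.

\vskip3mm
{\bf Proof.} Write $V=\xi'-\xi$, where $K$ is uniform on $\{1,\dots,n\}$ and,
given $K=k$, the vectors $\xi,\xi'$ are independent copies of $X_k$. To do so,
we sample the triple $(K,\xi,\xi')$ from its conditional distribution given
$V$, using fresh randomness. This triple is then independent of
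$(Y,Z,X_1,\dots,X_n)$.

Put $\eta=\zeta+X_K-\xi$ and $W_k=W-X_k$. Then $|\eta|\leq 4R$, and
$$
W+\zeta=W_K+\xi+\eta, \qquad W+\zeta+V=W_K+\xi'+\eta .
$$
Applying \eqref{shift} conditionally on everything except $Z$, we see that the
expectation to be estimated equals
$$
\Delta \, = \, \E\,G\,\big(h(W_K+\xi')-h(W_K+\xi)\big), \qquad
G=g\,\ell_{\eta/(4R)}(Z),
$$
where $\E\,G^2\leq e\,\E\,g^2$.

Given $K=k$, the sum $S_n-X_k$ is independent of $(G,\xi,\xi',Y,Z)$. Hence $G$
may be replaced with its conditional expectation
$$
G_k(\xi,\xi',Y,Z) \, = \, \E\,(G\,|\,K=k,\xi,\xi',Y,Z).
$$
Still given $K=k$, the five vectors $\xi,\xi',Y,Z,S_n-X_k$ are independent.
We may therefore substitute $(X_k',X_k)$ for $(\xi,\xi')$ in the first term of
$\Delta$, and $(X_k,X_k')$ in the second. This gives
$$
\Delta \, = \, \E\,h(W)\,\frac1n\sum_{k=1}^n\psi_k, \qquad
\psi_k=G_k(X_k',X_k,Y,Z)-G_k(X_k,X_k',Y,Z).
$$
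Conditionally on $(Y,Z)$, the variables $\psi_k$ are independent and symmetric.
Hence
$$
\E\,\Big(\frac1n\sum_{k=1}^n\psi_k\Big)^2 \, = \,
\frac1{n^2}\sum_{k=1}^n\E\,\psi_k^2 \, \leq \, \frac4n\ \E\,G^2 \, \leq \,
\frac{4e}{n}\ \E\,g^2,
$$
and it remains to apply Cauchy's inequality.
\qed

\vskip5mm
\section{{\bf Construction of the noise}}

\noindent
The following bound is the core of Theorems 1.1 and 1.3.

\vskip5mm
{\bf Proposition 3.1.} {\sl Under $\eqref{standing}$, there exists a symmetric
random vector $Y$, independent of the summands, with $\Cov(Y)\leq R^2I_d$ and
\be\label{Jnoise}
J(Y+4RZ+S_n) \, \leq \, \frac{4e}{n}.
\en
If the $X_k$ are identically distributed, one may use the same $Y$ for all $n$.
}

\vskip5mm
The vector $Y$ will be a sum of uniform distributions on randomly chosen
segments. For fixed segments, the density of such a sum is a box spline, and
its derivative along one of the segments is a finite difference [B-H-R]. The
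segments are chosen by a Poisson variant of volume sampling. The decomposition
in Step 1 below and the inverse moment bound \eqref{inverse} follow the known
properties of this sampling, cf. [D-W-H].

We need one fact about determinantal measures. Let $H$ be an $r$-dimensional
subspace of $\R^m$. The principal $r\times r$ minors of the orthogonal
projection onto $H$ add up to 1, and so define a random $r$-point subset $B^H$
of $\{1,\dots,m\}$. The next statement is Theorem 6.2 of Lyons [Ly], in its
equivalent coupling form. It rests on the work of Feder and Mihail [F-M].

\vskip5mm
{\bf Lemma 3.2.} {\sl If $H'\subset H$, the sets $B^{H'}$ and $B^H$ can be
defined on one probability space in such a way that $B^{H'}\subset B^H$.
}

\vskip5mm
{\bf Proof of Proposition 3.1.} Until Step 4, we assume that $V$ takes finitely
many values. Let $v_1,\dots,v_m$ be its non-zero values, and write
$\P\{V=v_j\}=2w_j$. Put $\lambda=4R^2$. By \eqref{V},
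$$
\sum_j w_j\, v_j\otimes v_j=I_d, \qquad |v_j|^2\leq\lambda .
$$

\vskip2mm
{\bf Step 1. Choice of the segments.} Let $P_0$ be the distribution of a vector
$\nu=(\nu_1,\dots,\nu_m)$ of independent Poisson variables with means
$\lambda w_j$. If $e_1,\dots,e_m$ is the canonical basis, then
$\nu_jP_0(\nu)=\lambda w_jP_0(\nu-e_j)$. Put
$$
M(\nu)=\frac1\lambda\,\sum_j\nu_j\,v_j\otimes v_j .
$$
For a subspace $E\subset\R^d$, let ${\det}_E M$ be the determinant of the
restriction of the quadratic form $M$ to $E$ (equal to 1 if $E=\{0\}$), and
define
$$
P_E(\nu)={\det}_E M(\nu)\,P_0(\nu), \qquad P=P_{\R^d}.
$$
The map $y\mapsto(\sqrt{w_j}\,\langle v_j,y\rangle)_{j\leq m}$ is an isometry
of $\R^d$ into $\R^m$. Denote by $B_E$ the determinantal set associated with
the image of $E$. By the Cauchy--Binet formula,
$$
{\det}_E M(\nu) \, = \,
\sum_{B}\ \P\{B_E=B\}\,\prod_{j\in B}\frac{\nu_j}{\lambda w_j}.
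$$
Consequently $P_E(\nu)=\sum_B\P\{B_E=B\}\,P_0(\nu-1_B)$. In other words, $P_E$
is a probability measure, namely the distribution of the sum of $1_{B_E}$ and
an independent vector with distribution $P_0$.

Under $P$ the matrix $M(\nu)$ is invertible. For $u\neq0$, Cramer's rule gives
$\det M\,\langle M^{-1}u,u\rangle=|u|^2\,{\det}_{u^\perp}M$. As $P_{u^\perp}$
has total mass one, we get
\be\label{inverse}
\E_P\,\langle M(\nu)^{-1}u,u\rangle \, \leq \, |u|^2 .
\en

Let $U_{jl}$ be independent and uniform on $[-\frac12,\frac12]$. Put
$$
Y_\nu=\sum_{j=1}^m\ \sum_{l=1}^{\nu_j}U_{jl}\,v_j,
$$
and let $Y$ be distributed as $Y_\nu$, where $\nu$ is independent of the
$U_{jl}$ and has distribution $P$. Clearly, $Y$ is symmetric.

\vskip2mm
{\bf Step 2. Removal of one segment.} Since
$\det(M+\lambda^{-1}v\otimes v)=\det M+\lambda^{-1}|v|^2\,{\det}_{v^\perp}M$,
we have
$$
(\nu_j+1)\,P(\nu+e_j) \, = \,
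w_j\,\big(\lambda P(\nu)+|v_j|^2P_{v_j^\perp}(\nu)\big) \, = \,
2\lambda w_j\,\alpha_j\,Q_j(\nu),
$$
where $\alpha_j=(\lambda+|v_j|^2)/(2\lambda)\leq1$, and the probability measure
$Q_j$ is a mixture of $P$ and $P_{v_j^\perp}$. Hence
\be\label{palm}
\frac1\lambda\ \E_P\sum_j\nu_j\,\Psi(j,\nu-e_j) \, = \,
\sum_j 2w_j\,\alpha_j\ \E_{Q_j}\Psi(j,\nu),
\en
whenever $\Psi\geq0$ or one of the sides converges absolutely. In particular,
$\E_P\,\nu_j\leq2\lambda w_j$, so that
$$
\Cov(Y) \, = \, \frac1{12}\sum_j\E_P\,\nu_j\ v_j\otimes v_j \, \leq \,
\frac\lambda6\,I_d \, \leq \, R^2I_d .
$$

By Lemma 3.2, the set $B_{\R^d}$ can be obtained from $B_{v_j^\perp}$ by adding
one point. Using the same Poisson vector for both sets, we get, for every $j$,
a pair $(\nu,\nu^*)$ such that
\be\label{coupling}
\nu\sim Q_j, \qquad \nu^*\sim P, \qquad \nu^*-\nu\in\{0,e_1,\dots,e_m\}.
\en
With the same variables $U_{jl}$, we then have $|Y_\nu-Y_{\nu^*}|\leq R$.

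\vskip2mm
{\bf Step 3. Derivatives as finite differences.} Fix $u\in\R^d$ and put
$$
c_j(\nu)=\langle M(\nu+e_j)^{-1}u,v_j\rangle,
$$
which is well defined $Q_j$-almost surely. By \eqref{palm} and \eqref{inverse},
\be\label{energy}
\sum_j2w_j\,\alpha_j\ \E_{Q_j}\,c_j(\nu)^2 \, = \,
\E_P\,\langle M(\nu)^{-1}u,u\rangle \, \leq \, |u|^2 .
\en
Given a test function $h$, put $F(y)=\E\,h(y+4RZ+S_n)$. For a fixed $\nu$ with
$P(\nu)>0$,
$$
u \, = \, M(\nu)M(\nu)^{-1}u \, = \,
\frac1\lambda\sum_j\nu_j\,c_j(\nu-e_j)\,v_j .
$$
If $\nu_j\geq1$, integration over the variable $U_{j\nu_j}$ gives
$$
\E\,\langle\nabla F(Y_\nu),v_j\rangle \, = \,
\E\,\big[F(Y_{\nu-e_j}+v_j/2)-F(Y_{\nu-e_j}-v_j/2)\big].
$$
Combining these two identities with \eqref{palm}, we obtain
\be\label{flux}
\E\,\langle\nabla F(Y),u\rangle \, = \, \sum_j2w_j\ \E_{Q_j}\,
\alpha_j\,c_j(\nu)\,\big[F(Y_\nu+v_j/2)-F(Y_\nu-v_j/2)\big].
\en
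Here the expectations also run over the $U_{jl}$, and they converge absolutely
by \eqref{energy}.

Now construct $(g,\zeta,V,Y)$ as follows. Given $V=v_j$, take $(\nu,\nu^*)$ as
in \eqref{coupling} and put
$$
Y=Y_{\nu^*}, \qquad g=\alpha_j\,c_j(\nu), \qquad
\zeta=Y_\nu-Y_{\nu^*}-v_j/2 .
$$
Given $V=0$, put $Y=Y_{\nu^*}$ with $\nu^*\sim P$, and $g=0$, $\zeta=0$. The
conditional distribution of $Y$ is the same for all values of $V$, so these two
vectors are independent. Also $|\zeta|\leq2R$, and $\E\,g^2\leq|u|^2$ by
\eqref{energy}. With $W=Y+4RZ+S_n$, the identity \eqref{flux} becomes
$$
\E\,\langle\nabla h(W),u\rangle \, = \,
\E\,g\,\big(h(W+\zeta+V)-h(W+\zeta)\big),
$$
and \eqref{Jnoise} follows from Lemma 2.1.

\vskip2mm
{\bf Step 4. General distributions.} Let $q_\ep$ round every coordinate towards
zero to a multiple of $\ep$, and let $\Sigma_\ep$ be the average covariance
matrix of the vectors $q_\ep(X_k)$. Then $\Sigma_\ep\to I_d$ as $\ep\to0$. The
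vectors $\Sigma_\ep^{-1/2}q_\ep(X_k)$ take finitely many values, converge to
$X_k$, and satisfy \eqref{standing} with some $R_\ep\to R$. The corresponding
noises $Y_\ep$ have bounded second moments, so they converge weakly along a
subsequence. The limit $Y$ is symmetric, $\Cov(Y)\leq R^2I_d$ by Fatou's lemma,
and \eqref{Jnoise} holds by property $d)$. For identically distributed
summands, neither $Y_\ep$ nor the subsequence depends on $n$.
\qed

\vskip5mm
\section{{\bf Gaussian noise}}

\noindent
For a Gaussian noise, a derivative is only approximately an average of finite
differences. However, the error is again a derivative, in a shorter direction,
and so the argument can be iterated.

\vskip5mm
{\bf Proposition 4.1.} {\sl Under $\eqref{standing}$, for all $\sigma>0$,
\be\label{Jgauss}
J(S_n+\sigma Z) \, \leq \, \frac Cn+\frac C{\sigma^2}\,e^{-c\sigma^2/R^2}.
\en
}

{\bf Proof.} Let $W=S_n+\sigma Z$ with $\sigma\geq4R$, and let $W'=W+5RZ'$.
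We claim that
\be\label{contraction}
\sqrt{J(W')} \, \leq \, \sqrt{\frac{2e}n}+\frac12\,\sqrt{J(W)} .
\en
Take $V$ independent of everything else, and define
$$
\omega(v,z)=\int_0^1\ell_{sv/(5R)}(z)\,ds, \qquad
A(z)=\frac12\ \E\,\omega(V,z)\,V\otimes V .
$$
Fix $u\in\R^d$ and a test function $h$. Writing
$h(x+v)-h(x)=\int_0^1\langle\nabla h(x+sv),v\rangle\,ds$ and applying
\eqref{shift} to $Z'$, we get
$$
\frac12\ \E\,\langle V,u\rangle\big(h(W'+V)-h(W')\big) \, = \,
\E\,\langle\nabla h(W'),A(Z')u\rangle .
$$
To the left-hand side we apply Lemma 2.1 with $g=\frac12\langle V,u\rangle$,
$\zeta=0$ and a Gaussian vector $Y$. Since $\E\,g^2=|u|^2/2$, this gives
\be\label{g1}
\big|\,\E\,\langle\nabla h(W'),A(Z')u\rangle\big|^2 \, \leq \,
\frac{2e}n\,|u|^2\ \E\,h(W')^2 .
\en

By \eqref{V} and Cauchy's inequality, $|\E\,\psi V|^2\leq2\,\E\,\psi^2$ for
every random variable $\psi$. Hence
$$
|A(z)u-u|^2 \, \leq \,
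\frac12\ \E\,\langle V,u\rangle^2\,(\omega(V,z)-1)^2 .
$$
For $|v|\leq2R$ we have $\E\,(\omega(v,Z')-1)^2\leq e^{4/25}-1<\frac14$, by
\eqref{shift}. Thus $\E\,|A(Z')u-u|^2\leq\frac14\,|u|^2$. Applying \eqref{J}
to $W$ conditionally on $Z'$, and then Cauchy's inequality, we obtain
\be\label{g2}
\big|\,\E\,\langle\nabla h(W'),u-A(Z')u\rangle\big|^2 \, \leq \,
\frac14\,|u|^2\,J(W)\ \E\,h(W')^2 .
\en
Together, \eqref{g1} and \eqref{g2} prove \eqref{contraction}.

Start from $J(S_n+4RZ)\leq(4R)^{-2}$ and apply \eqref{contraction} $k$ times.
In view of property $a)$,
$$
\sqrt{J(S_n+\sigma Z)} \, \leq \, \frac5{\sqrt n}+\frac{2^{-k}}{4R}
\qquad{\rm whenever}\ \ \sigma^2\geq(16+25k)\,R^2 .
$$
For $\sigma\geq4R$, take the largest such $k\geq0$. Then
$\sigma^2\leq41(k+1)R^2$, so $4^{-k}R^{-2}\leq41\cdot2^{-k}\sigma^{-2}$, and
\eqref{Jgauss} follows. For $\sigma<4R$ it is enough to use
$J(S_n+\sigma Z)\leq\sigma^{-2}$.
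\qed

\vskip5mm
\section{{\bf Unbounded summands}}

\noindent
First we relax the normalization in \eqref{standing}. We say that a noise $N$
is of size $R$, if it is symmetric, $\Cov(N)\leq CR^2I_d$, and $N$ contains
$4RZ$ as an independent summand.

\vskip5mm
{\bf Corollary 5.1.} {\sl Let $X_1,\dots,X_n$ be independent, with
$|X_k|\leq R$ and $\Cov(S_n)=n\Sigma$, where $\frac14I_d\leq\Sigma\leq4I_d$.
Then $\eqref{Jgauss}$ holds, and $J(N+S_n)\leq C/n$ for some noise $N$ of size
$R$. For identically distributed summands, $N$ does not depend on $n$.
}

\vskip5mm
{\bf Proof.} The vectors $\Sigma^{-1/2}X_k$ satisfy \eqref{standing} with $2R$
in place of $R$. Apply Propositions 3.1 and 4.1 to them, and transform back
using property $c)$. In the first case we take $N=\Sigma^{1/2}(Y+8RZ)$. In the
second, we note that $\sigma Z$ contains $\frac\sigma2\,\Sigma^{1/2}Z'$ as an
independent summand.
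\qed

\vskip5mm
{\bf Corollary 5.2.} {\sl Let $X_1,X_2,\dots$ and $R$ be as in Theorem $1.1$,
and put $S_0=0$. There is a noise $N$ of size $R$ such that, for all $n\geq0$
and $\sigma>0$,
\be\label{Junb}
J(N+S_n)\leq\frac C{n+1}, \qquad
J(S_n+\sigma Z)\leq\frac C{n+1}+\frac C{\sigma^2}\,e^{-c\sigma^2/R^2}.
\en
}

{\bf Proof.} Summing \eqref{R} over an orthonormal basis, we get
$\E\,|X_1|^2\,1_{\{|X_1|>R\}}\leq d/8$. Hence $R^2\geq7d/8$ and
$q=\P\{|X_1|\leq R\}\geq6/7$. Let $\xi$ be distributed as $X_1$ conditioned on
$|X_1|\leq R$. Since $\E X_1=0$, for $|\theta|=1$ we have
$$
\big(\E\,\langle X_1,\theta\rangle\,1_{\{|X_1|\leq R\}}\big)^2 \, = \,
\big(\E\,\langle X_1,\theta\rangle\,1_{\{|X_1|>R\}}\big)^2 \, \leq \,
\frac{1-q}8 .
$$
It follows that
$\frac78-\frac{1-q}{8q}\leq q\,{\rm Var}\,\langle\xi,\theta\rangle\leq1$, and
so $\frac56I_d\leq\Cov(\xi)\leq\frac76I_d$.

Let $N$ be the noise given by Corollary 5.1 for independent copies of $\xi$.
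Then the sum of $m$ such copies satisfies \eqref{Junb} with $m$ in place of
$n$. This remains true for $m=0$, by property $a)$ and since $R^2\geq7/8$.

Now condition on the set of indices $k\leq n$ with $|X_k|>R$ and on the values
of these summands. Then $S_n$ becomes a translate of a sum of $m$ independent
copies of $\xi$, where $m$ is binomial with parameters $n$ and $q$. As
$\E\,\frac1{m+1}\leq\frac1{q(n+1)}$, the claim follows from property $b)$.
\qed

\vskip5mm
\section{{\bf Approximation of the score function}}

\noindent
Here $X_1,\dots,X_n$ are arbitrary independent mean zero random vectors with
$\Cov(S_n)=nI_d$. With $V$ as in Section 2, put
$$
a(t)=\E\,|V|^2\,1_{\{|V|^2>t\}}, \qquad
b(t)=\E\,|V|^4\,1_{\{|V|^2\leq t\}} .
$$
If a random vector $W$ contains an independent summand $\sqrt t\,Z$, it has
a smooth positive density $p$. Its score $\rho=\nabla\log p\,(W)$ satisfies
\be\label{score}
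t\rho=-\E\,(\sqrt t\,Z\,|\,W), \qquad
\E\ {\rm div}\,h(W)=-\E\,\langle\rho,h(W)\rangle
\en
for all test functions $h:\R^d\to\R^d$.

The next estimate combines an exchangeable pair with Gaussian smoothing, in
the spirit of [Bo] and [F-K]. The point is that derivatives are now paid for
with the bounds of Section 5, while the Gaussian summand only absorbs shifts.

\vskip5mm
{\bf Proposition 6.1.} {\sl Split $\{1,\dots,n\}$ into three blocks, with sums
$T_1,T_2,T_3$. Let $N_1,N_2,N_3$ be independent noises such that
$J(N_i+T_i)\leq\kappa$, where $\kappa\geq1/n$. Then, for $0<t\leq n$, the score
$\rho$ of $W=S_n+N_1+N_2+N_3+\sqrt t\,Z$ satisfies
$$
\E\,\Big|\rho+\frac1n\,\E\,(S_n|W)\Big|^2 \, \leq \,
54\,\big(\kappa\,a(t)+\kappa^2\,b(t)\big).
$$
}

{\bf Proof.} Write $a=a(t)$, $b=b(t)$, and let $h:\R^d\to\R^d$ be a test
function with $\E\,|h(W)|^2\leq1$. We will show that, for $i=1,2,3$,
\be\label{block}
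\big|\,\E\,\langle T_i,h(W)\rangle-\E\,\langle\Cov(T_i),\nabla h(W)\rangle\big|^2
\, \leq \, 6n^2\,(\kappa a+\kappa^2b).
\en
By \eqref{score}, the three expressions under the modulus add up to
$\E\,\langle S_n+n\rho,h(W)\rangle$. As test functions are dense in $L^2$ of
the distribution of $W$, this will prove the proposition.

Let $i=1$. Put $T=T_1+\sqrt t\,Z$ and $F(y)=\E\,h(y+W-T)$. In \eqref{block} we
may replace $h(W)$ and $\nabla h(W)$ with $F(T)$ and $\nabla F(T)$. Moreover,
\be\label{F}
\E\,|F(T)|^2\leq1, \qquad \E\,|\nabla F(T)|^2\leq\kappa, \qquad
\E\,|\nabla^2F(T)|^2\leq\kappa^2 .
\en
Indeed, $W-T=W'+W''$ with independent $W' = N_1+N_2+T_2$ and $W'' = N_3+T_3$,
both having $J\leq\kappa$. Put $G(y)=\E\,h(y+W'')$. Applying \eqref{J} to every
entry of $h$ and of $\nabla G$, we get
$$
|\nabla G(y)|^2\leq\kappa\,\E\,|h(y+W'')|^2, \qquad
|\nabla^2F(y)|^2\leq\kappa\,\E\,|\nabla G(y+W')|^2,
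$$
and \eqref{F} follows with the help of Jensen's inequality.

Below, all sums run over the first block. Put $V_k=X_k'-X_k$ and
$\bar V_k=V_k\,1_{\{|V_k|^2\leq t\}}$. Since $X_k'$ is centered and independent
of $T$, we have $\E\,\langle X_k,F(T)\rangle=-\E\,\langle V_k,F(T)\rangle$.
Interchanging $X_k$ and $X_k'$, we also get
$$
-\E\,\langle\bar V_k,F(T)\rangle \, = \,
\frac12\ \E\,\langle\bar V_k,F(T+\bar V_k)-F(T)\rangle .
$$
Expand the last difference by Taylor's formula with the second order integral
remainder, and remove the shift $s\bar V_k$ from this remainder by
\eqref{shift}. After summation over $k$, the expression under the modulus in
\eqref{block} takes the form
\be\label{AAA}
\E\,\langle A_1,F(T)\rangle+\E\,\langle A_2,\nabla F(T)\rangle+
\E\,\langle A_3,\nabla^2F(T)\rangle,
\en
where
$$
A_1=\sum(\bar V_k-V_k), \qquad
A_2=\frac12\sum\bar V_k\otimes\bar V_k-\Cov(T_1), \qquad
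A_3=\frac12\sum\omega_k\,\bar V_k^{\otimes3},
$$
and $\omega_k=\int_0^1(1-s)\,\ell_{s\bar V_k/\sqrt t}(Z)\,ds$. Note that
$\E\,(\omega_k^2\,|\,V_k)\leq e/4<1$.

The terms of $A_1$ are independent and symmetric, so $\E\,|A_1|^2\leq na$.

The matrix $-\E A_2=\frac12\sum\E\,V_k\otimes V_k\,1_{\{|V_k|^2>t\}}$ lies
between $0$ and $nI_d$, and its trace is at most $na$. Hence
$|\E A_2|^2\leq n^2a$. Adding the variances of the terms, we get
$\E\,|A_2|^2\leq n^2a+nb$.

To estimate $A_3$, we condition on $Z$, which makes its terms independent.
Since $\sum\E\,V_k\otimes V_k\leq2nI_d$, Cauchy's inequality gives
$$
\Big|\sum\E\,\psi_kV_k\Big|^2 \, \leq \, 2n\sum\E\,\psi_k^2
$$
for all random variables $\psi_k$. Apply this with $\psi_k$ equal to an entry
of $\omega_k\,\bar V_k\otimes\bar V_k$, and sum over the entries. With
$\Theta=\sum\E\,(\omega_k^2\,|\bar V_k|^4\,|\,Z)$, we get
$|\E\,(A_3|Z)|^2\leq\frac n2\,\Theta$. The conditional variance of $A_3$ is at
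most $\frac t4\,\Theta$, because $|\bar V_k|^2\leq t$. As $\E\,\Theta\leq nb$
and $t\leq n$, it follows that $\E\,|A_3|^2\leq n^2b$.

By \eqref{F} and the assumption $n\kappa\geq1$, the square of \eqref{AAA} is
therefore at most
$$
3\,\big(na+\kappa\,(n^2a+nb)+\kappa^2n^2b\big) \, \leq \,
6n^2\,(\kappa a+\kappa^2b),
$$
which is \eqref{block}.
\qed

\vskip5mm
\section{{\bf Proof of Theorems 1.1--1.3}}

\noindent
We integrate the last estimate along the heat flow. Given a noise $X$ with
finite second moment (possibly $X=0$), put $W_t=S_n+X+\sqrt t\,Z$, denote its
score by $\rho_t$, and let
$$
{\mathcal D}(t)=D\big(W_t\,||\,\sqrt{n+t}\,Z\big), \qquad
{\mathcal I}(t)=\E\,\Big|\rho_t+\frac{W_t}{n+t}\Big|^2 .
$$
De Bruijn's identity (cf. [Ba]) and the Gaussian logarithmic Sobolev
inequality [G] give, for $t>0$,
\be\label{flow}
{\mathcal D}'(t)=-\frac12\,{\mathcal I}(t), \qquad
{\mathcal D}(t)\leq\frac{n+t}2\ {\mathcal I}(t).
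\en
By \eqref{score}, $W_t=\E\,(S_n+X|W_t)-t\rho_t$. Hence
\be\label{It}
{\mathcal I}(t) \, = \, \Big(\frac n{n+t}\Big)^2\
\E\,\Big|\rho_t+\frac1n\,\E\,(S_n+X|W_t)\Big|^2 .
\en
Finally, put $\ep(t)=a(t)/n+b(t)/n^2$. By Fubini's theorem,
\be\label{eps}\int_0^n\ep(t)\,dt+n\,\ep(n) \, \leq \,
3\ \E\,|V|^2\min\Big\{1,\frac{|V|^2}n\Big\}.
\en
For identically distributed summands the right-hand side is at most $96\,L_n$,
since $|X_1'-X_1|\leq2\max\{|X_1|,|X_1'|\}$.

\vskip5mm
{\bf Proof of Theorem 1.1.} Let $X=N_1+N_2+N_3$, where the $N_i$ are
independent copies of the noise from Corollary 5.2. Choose three blocks with at
least $[n/3]$ elements each (for $n\leq2$ some of them are empty). Then
Proposition 6.1 applies with $\kappa=C/n$. Since $\E\,|X|^2\leq CdR^2$,
\eqref{It} gives
$$
{\mathcal I}(t) \, \leq \, C\,\ep(t)+\frac{CdR^2}{n^2}, \qquad 0<t\leq n .
$$
The noise $X$ has a Gaussian component, so ${\mathcal D}$ is continuous at
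zero. By \eqref{flow} and \eqref{eps},
$$
D(Z_n||Z) \, = \, {\mathcal D}(0) \, \leq \,
\frac12\int_0^n{\mathcal I}(t)\,dt+n\,{\mathcal I}(n) \, \leq \,
C\,\Big(L_n+\frac{dR^2}n\Big).
$$
\qed

\vskip5mm
{\bf Proof of Theorem 1.2.} Now take $X=0$, so that
$D_n(\sigma)={\mathcal D}(\sigma^2)$. With the same blocks, apply
Proposition 6.1 to $W_{4t}$, the noises $N_i$ being Gaussian with covariance
matrix $tI_d$. By Corollary 5.2, we may take
$$
\kappa \, = \, \frac Cn+\frac Ct\,e^{-ct/R^2}.
$$
Since $a(t)\leq2d$ and $b(t)\leq2dt$, it follows from \eqref{It} that
\be\label{I4t}
{\mathcal I}(4t) \, \leq \, C\,\ep(t)+\frac{Cd}t\,e^{-ct/R^2},
\qquad 0<t\leq n .
\en
At $t=n$ we may also take $\kappa=1/n$, by property $a)$. Thus
${\mathcal I}(4n)\leq C\ep(n)$, and ${\mathcal D}(4n)\leq CL_n$ by \eqref{flow}
and \eqref{eps}. As ${\mathcal D}$ is non-increasing, this settles the case
$\sigma^2\geq4n$. If $\sigma^2<4n$, then by \eqref{I4t},
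$$
D_n(\sigma) \, = \, {\mathcal D}(4n)+2\int_{\sigma^2/4}^n{\mathcal I}(4t)\,dt
\, \leq \, CL_n+\frac{Cd}{\sigma^2}\int_{\sigma^2/4}^\infty e^{-ct/R^2}\,dt,
$$
which gives \eqref{main2}.
\qed

\vskip5mm
{\bf Proof of Theorem 1.3.} Put $\Sigma_k=\Cov(X_k)$. Then
$|\Sigma_k|\leq\Tr\,\Sigma_k\leq R^2$, so $\sum_k|\Sigma_k|^2\leq ndR^2$.
Assign the indices to three blocks independently and uniformly at random.
Averaging over this choice, we get
$$
\E\,\sum_{i=1}^3\Big|\Cov(T_i)-\frac n3\,I_d\Big|^2 \, = \,
\frac23\,\sum_k|\Sigma_k|^2 \, \leq \, \frac{n^2}{150} \, < \,
\Big(\frac n{12}\Big)^2 .
$$
Hence there is a partition with $\frac n4\,I_d\leq\Cov(T_i)\leq nI_d$ for all
$i$. Complete each block with zeros to $n$ summands. By Corollary 5.1, there
are independent noises $N_i$ of size $R$ with $J(N_i+T_i)\leq C/n$.

Let $X=N_1+N_2+N_3+2RZ$, and let $\rho$ be the score of $W=S_n+X$. Apply
Proposition 6.1 with $t=4R^2\leq n$, for which $a(t)=0$ and $b(t)\leq8dR^2$.
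Since $W=\E\,(S_n|W)+\E\,(X|W)$, we obtain
$$
I(Z_n||Z) \, = \, n\,\E\,\Big|\rho+\frac Wn\Big|^2 \, \leq \,
\frac{C\,b(t)}n+\frac2n\,\E\,|X|^2 \, \leq \, \frac{CdR^2}n .
$$

By Corollary 5.1, each block also satisfies \eqref{Jgauss}. The proof of
Theorem 1.2 therefore applies to these blocks without change, and the
right-hand side of \eqref{eps} is now at most $24\,dR^2/n$.
\qed

\vskip5mm
\section{{\bf Lower bounds}}

\noindent
Fix $r\geq\sqrt d$. Let the coordinates of $X_1$ be independent copies of
$r\,(\xi-r^{-2})$, where $\xi$ has a Poisson distribution with mean $r^{-2}$.
Each coordinate has mean zero, variance one and fourth moment $r^2+3$. Hence
$\beta=r^2+d+2\leq4r^2$, so that \eqref{R} holds with $R=6r$, and
$L_n\leq4dr^2/n$.

\vskip5mm
{\bf Proposition 8.1.} {\sl In this example, for all $n\geq r^2$:

\vskip2mm
$(i)$ If the noise satisfies $\Cov(X)\leq\frac{r^2}{40}\,I_d$, then
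$D(Z_n||Z)\geq d/8$.

\vskip2mm
$(ii)$ If the noise is symmetric and $\Cov(X)\leq nI_d$, then
$D(Z_n||Z)\geq c\,dr^2/n$.

\vskip2mm
$(iii)$ If $0<\sigma^2\leq n$, then $D_n(\sigma)\geq c\delta$, where
$$
\delta \, = \, \frac{dr^2}n+d\,e^{-4\pi^2\sigma^2/r^2}.
$$
Moreover, the $L^1$-distance between the densities of $S_n+\sigma Z$ and
$\sqrt{n+\sigma^2}\,Z$ is at least $2\,(1-e^{-c\delta})$.
}

\vskip5mm
{\bf Proof.} The relative entropy with respect to a product measure is at least
the sum of the relative entropies of the coordinates. By Pinsker's inequality,
it is therefore at least $d\eta^2/2$, as soon as every coordinate is at
$L^1$-distance at least $\eta$ from its normal counterpart. This distance, in
turn, dominates the difference of the characteristic functions at any point.

Let $f_n$ be the characteristic function of a coordinate of $S_n$, and let $f$
be that of the same coordinate of the noise. We have $|f_n(2\pi/r)|=1$. In case
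$(i)$, $|f(2\pi/r)|\geq1-\pi^2/20$, whereas the characteristic function of the
normal distribution with variance $n$ is at most $e^{-2\pi^2}$ at this point.
So we may take $\eta=1/2$.

Next, put $s=r/\sqrt n\leq1$. Then
$$
f_n(1/\sqrt n) \, = \,
\exp\Big\{-\frac{1-\cos s}{s^2}-i\ \frac{s-\sin s}{s^2}\Big\}.
$$
The modulus of this number is at least $e^{-1/2}$, and its argument lies
between $-s/6$ and $-s/7$. Hence $|{\rm Im}\,f_n(1/\sqrt n)|\geq s/12$. In
cases $(ii)$ and $(iii)$, the number $f(1/\sqrt n)$ is real and at least $1/2$.
As centered normal distributions have real characteristic functions, we may
take $\eta=s/24$. This proves $(ii)$.

In case $(iii)$, the point $2\pi/r$ also allows the value
$\eta=\frac12\,e^{-2\pi^2\sigma^2/r^2}$. The larger of the two values satisfies
$d\eta^2\geq c\delta$, which gives the first claim. For the second, note that
both distributions are product measures. For the densities $p,q$ of one
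coordinate, $\int\sqrt{pq}\leq(1-\eta^2/4)^{1/2}\leq e^{-\eta^2/8}$. This
affinity is multiplicative, and $\frac12\,\|p-q\|_1\geq1-\int\sqrt{pq}$ in any
dimension. Hence the $L^1$-distance is at least $2\,(1-e^{-d\eta^2/8})$.
\qed

\vskip5mm
In particular, take $r=\sqrt d$, and let $d\to\infty$ and $d \leq n$. By
$(iii)$ and Theorem 1.2, the local limit theorem in $L^1$ holds for some
Gaussian noise with $\sigma^2\leq n$, if and only if $d=o(\sqrt n)$. In that
case, the smallest suitable variance $\sigma^2$ is of order $d\log d$. By $(i)$
and Theorem 1.1, the smallest variance of a general noise for which the
entropic central limit theorem holds is of order $d$.

\vskip5mm
\begin{thebibliography}{E-M-Z}

\bibitem[Ba]{Ba} A. R. Barron. Entropy and the central limit theorem.
Ann. Probab. 14 (1986), 336--342.

\bibitem[Be]{Be} V. Bentkus. On the dependence of the Berry--Esseen bound on
dimension. J. Statist. Plann. Inference 113 (2003), 385--402.

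\bibitem[B-C-G]{BCG} S. G. Bobkov, G. P. Chistyakov, F. G\"otze. Rate of
convergence and Edgeworth-type expansion in the entropic central limit theorem.
Ann. Probab. 41 (2013), 2479--2512.

\bibitem[B-M1]{BM1} S. G. Bobkov, A. Marsiglietti. Local limit theorems for
smoothed Bernoulli and other convolutions. arXiv:1901.02984.

\bibitem[B-M2]{BM2} S. G. Bobkov, A. Marsiglietti. Entropic CLT for smoothed
convolutions and associated entropy bounds. arXiv:1903.03666.

\bibitem[Bo]{Bo} T. Bonis. Stein's method for normal approximation in
Wasserstein distances with application to the multivariate central limit
theorem. Probab. Theory Related Fields 178 (2020), 827--860.

\bibitem[B-H-R]{BHR} C. de Boor, K. H\"ollig, S. Riemenschneider. Box splines.
Springer, New York, 1993.

\bibitem[C-F-P]{CFP} T. A. Courtade, M. Fathi, A. Pananjady. Existence of Stein
kernels under a spectral gap, and discrepancy bounds. Ann. Inst. Henri
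Poincar\'e Probab. Stat. 55 (2019), 777--790.

\bibitem[D-W-H]{DWH} M. Derezi\'nski, M. K. Warmuth, D. Hsu. Unbiased
estimators for random design regression. J. Mach. Learn. Res. 23 (2022).

\bibitem[E-M-Z]{EMZ} R. Eldan, D. Mikulincer, A. Zhai. The CLT in high
dimensions: quantitative bounds via martingale embedding. Ann. Probab. 48
(2020), 2494--2524.

\bibitem[F-K]{FK} X. Fang, Y. Koike. Large-dimensional central limit theorem
with fourth-moment error bounds on convex sets and balls. arXiv:2009.00339.

\bibitem[F-M]{FM} T. Feder, M. Mihail. Balanced matroids. Proc. 24th ACM
Symposium on Theory of Computing (1992), 26--38.

\bibitem[G]{G} L. Gross. Logarithmic Sobolev inequalities. Amer. J. Math. 97
(1975), 1061--1083.

\bibitem[Li]{Li} Z. Ling. The multivariate Berry--Esseen theorem with an
absolute constant. arXiv:2611.02195.

\bibitem[Ly]{Ly} R. Lyons. Determinantal probability measures. Publ. Math.
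Inst. Hautes \'Etudes Sci. 98 (2003), 167--212.

\bibitem[Ma]{Ma} T. Maitre. Improved bounds for the entropic central limit
theorem in the log-concave case. arXiv:2610.31493.

\bibitem[M-R]{MR} D. Micciancio, O. Regev. Worst-case to average-case
reductions based on Gaussian measures. SIAM J. Comput. 37 (2007), 267--302.

\bibitem[Zha]{Zha} A. Zhai. A high-dimensional CLT in $W_2$ distance with near
optimal convergence rate. Probab. Theory Related Fields 170 (2018), 821--845.

\bibitem[Zhi]{Zhi} M. Zhilova. Sharp and explicit Berry--Esseen inequalities
over convex sets. arXiv:2611.13106.

\end{thebibliography}

\end{document}
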